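# Self-supervised multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the null distribution is unknown, the false discovery rate (FDR) can be controlled with the help of a null training sample. Such a sample is often unavailable, and it must be very large when the signal is sparse. We show that none is needed if each hypothesis comes with two measurements that are independent under the null: recombining the measurements of different hypotheses provides a substitute. First, we prove that a Benjamini–Hochberg procedure calibrated in this way controls the FDR in finite samples. This holds for unknown continuous nulls, any number of alternatives with monotone likelihood ratios, and learned rejection regions of any shape. It also covers the replicability null, under which one of the two measurements may carry signal. Second, under an identifiability condition, the procedure attains the power of an oracle that knows all the null and alternative distributions, as soon as the number of alternatives is large compared with $\log m$, where $m$ is the number of tests. Third, we show that this boundary cannot be improved, even when the null is known.

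## 1 Introduction

### 1.1 Background and motivating examples

The Benjamini–Hochberg (BH) procedure (Benjamini and Hochberg, 1995) needs a known null distribution. In large-scale studies this distribution is often misspecified or intractable (Efron, 2004). Learning it from the test statistics is delicate even within the Gaussian family (Roquain and Verzelen, 2022).

Mary and Roquain (2022) study a distribution-free remedy, in which the user holds a null training sample (NTS). They show that BH with empirical $p$-values controls the FDR. They also show that it matches the oracle BH procedure when the NTS has size at least of order $m/(\alpha k)$, where $\alpha$ is the level and $k$ is the number of detectable alternatives. With few alternatives, the user therefore needs more certified null examples than there are hypotheses. In their astronomical application, the NTS has to be extracted from the data under test.

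This raises the question of when the data can provide their own calibration, with the same guarantees. We consider the case where hypothesis $i$ comes with two measurements, or *views*, $U_i$ and $V_i$. This is a common situation:

- *Replicates.* An experiment is run twice, a set of exposures is split into two halves, or two detectors observe the same events.
- *Two studies.* The aim is to find the features that are non-null in both, as in replicability analysis (Benjamini and Heller, 2008).
- *Side information.* $V_i$ is a test statistic with unknown null, and $U_i$ is a covariate that is independent of it under the null.

No hypothesis is known to be null, and the null distributions have no assumed shape or symmetry.

### 1.2 Contributions

We introduce the *recombination BH procedure*. It takes the hypotheses that are large in only one view and pairs their large measurements at random. The resulting synthetic points calibrate the hypotheses that are large in both views.

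First, we prove that this procedure controls the FDR at level $\alpha$, with no remainder term (Theorem 3.1). The score that defines the rejection region may be learned from the data by an arbitrary algorithm, subject to a masking rule. To our knowledge, this is the first finite-sample FDR guarantee for discovering signals common to two sequences whose null distributions are both unknown and unrestricted.

Second, we give two power results. For a given test statistic and a sparse signal, the procedure recovers the oracle BH discoveries that are supported by both views, even if there is only one alternative (Proposition 4.1). With a learned score, it competes with a stronger oracle, which also knows the alternatives and uses the best monotone rejection region (Theorem 4.2). This second result is non-asymptotic. It covers every sparsity from order $\log m$ to $m/2$ alternatives.

Third, we show that the $\log m$ boundary is intrinsic (Theorem 5.1), and that a second view and an identifiability condition are both needed (Proposition 5.3).

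### 1.3 Related works

**Testing with a null sample.** FDR control with an NTS is due to Weinstein et al. (2017), Mary and Roquain (2022) and Bates et al. (2023); see also Gao and Zhao (2023). Learned scores were introduced by Yang et al. (2021) and Marandon et al. (2024). We borrow their device of hiding which points are used for calibration. These works require labeled null examples, or a known null from which to draw them.

**Symmetric nulls.** Symmetry can replace the NTS (Barber and Candès, 2015; Arias-Castro and Chen, 2017). Tian et al. (2025) use differences of replicates as null copies when the errors are symmetric. Their errors may vary across hypotheses. Ours are common to all hypotheses within a view, but may be skewed and may differ between the views.

**Signals common to two sequences.** The methods of Bogomolov and Heller (2018) and Deng et al. (2024) take valid $p$-values as input. The rank methods of Li et al. (2011) and Philtron et al. (2018) rest on a copula model or an idealized rank model. Stoepker et al. (2024) use permutations across hypotheses to test the global null.

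The closest work is Zhao and Nguyen (2020). They control the FDR asymptotically with unknown nulls, using square or rectangular rejection regions. They leave open finite-sample control, and whether other shapes can be handled nonparametrically. Theorem 3.1 settles both points in our model. Their assumptions are weaker in two respects: they allow heterogeneous nulls, and they require only stochastic ordering.

**Recombination.** Estimating a background from two independent variables is standard in physics, through the ABCD method (Kasieczka et al., 2021) and time slides (Capano et al., 2017). Contamination of the estimate by signal is a known concern there. The idea that one view can supervise another also underlies co-training (Blum and Mitchell, 1998). What is new here is the exact FDR guarantee under contamination and the accompanying optimality theory.

### 1.4 Organization of the paper

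Section 2 presents the model and the procedure. Sections 3, 4 and 5 treat FDR control, power and optimality, and Section 6 concludes. The proofs are in Appendices A–C.

## 2 Preliminaries

### 2.1 Setting

We observe $m$ rows $X_i=(U_i,V_i)\in\mathbb R^2$, with no ties within a column. Large values are evidence against the null. The null distributions $P_0^U$ and $P_0^V$ are unknown. Their c.d.f.s are assumed continuous and increasing on an interval containing the corresponding observations. Our main assumption is the following.

> **(Mon)** The $2m$ variables are independent. $U_i$ has a nondecreasing density $g_i$ with respect to $P_0^U$, and $V_i$ has a nondecreasing density $h_i$ with respect to $P_0^V$.

This is the usual monotone likelihood ratio condition. It holds for positive shifts of a log-concave density, for one-sided exponential families and for noncentral $\chi^2$ statistics.

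The rows are of four types:

- $\mathcal H_{00}$, where $g_i=h_i=1$;
- $\mathcal H_{10}$, where only $g_i\ne1$;
- $\mathcal H_{01}$, where only $h_i\neq1$;
- $\mathcal H_1$, where $g_i\ne1$ and $h_i\ne1$.

Their numbers are $m_{00},m_{10},m_{01},m_1$. The alternatives are the rows of $\mathcal H_1$, and $\mathcal H_0=\mathcal H_{00}\cup\mathcal H_{10}\cup\mathcal H_{01}$. For replicates, $m_{10}=m_{01}=0$ and $\mathcal H_0$ is the usual set of true nulls.

For side information, we use a second assumption.

> **(Cov)** The vector $U$ has an arbitrary distribution. Given $U$, the $V_i$ are independent and have nondecreasing densities $h_i(\cdot\mid U)$ with respect to $P_0^V$. These densities equal $1$ for $i$ in a fixed set $\mathcal H_0$, whose complement is $\mathcal H_1$.

We say that an assumption holds *up to $b$ rows* if there is a set $B\subseteq\mathcal H_1$ with $|B|\le b$ such that it holds for the rows outside $B$, conditionally on $(X_i)_{i\in B}$. The rows of $B$ are arbitrary.

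### 2.2 Criteria

For a rejection set $R\subseteq\{1,\dots,m\}$, let
$$\mathrm{FDP}(R)=\frac{|R\cap\mathcal H_0|}{1\vee|R|},\qquad \mathrm{FDR}(R)=\mathbb E[\mathrm{FDP}(R)],\qquad \mathrm{TDR}(R)=\frac{\mathbb E|R\cap\mathcal H_1|}{1\vee m_1}.$$
Expectations include any randomization used by the procedure.

### 2.3 The recombination BH procedure

The procedure has parameters $n\in\{1,\dots,m-1\}$, $\gamma\in(0,1]$ and an integer $b\ge0$.

**Algorithm 1** ($\mathrm{RBH}_\alpha$).

1. In each column, call the $n$ smallest values *low* and the others *high*. Let $\mathcal L$ be the rows with two low values, $\mathcal U$ those where only $U_i$ is high, and $\mathcal V$ those where only $V_i$ is high. The rows with two high values form the set $\mathcal C$ of *candidates*. Put $L=|\mathcal L|$ and $N=|\mathcal U|=|\mathcal V|=n-L$. If $L\le b$, reject nothing.

2. Draw a uniform bijection $\sigma:\mathcal U\to\mathcal V$ and form the synthetic points $(U_j,V_{\sigma(j)})$, $j\in\mathcal U$. Independently, put each of them in a calibration sample $Y^{\rm cal}$ with probability $\gamma$, and in a training sample $Y^{\rm tr}$ otherwise.

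3. Build a score $s:\mathbb R^2\to\mathbb R$ by a measurable rule. The rule may use $L$ and the four unordered sets $Y^{\rm tr}$, $Y^{\rm cal}\cup\{X_i:i\in\mathcal C\}$, $\{U_i:i\le m\}$ and $\{V_i:i\le m\}$.

4. With $\kappa=(N+1)/\{\gamma(L-b)\}$, let $\hat t$ be the smallest score $t$ of a calibration point or candidate such that
$$\kappa\,\big(1+|\{y\in Y^{\rm cal}:s(y)\ge t\}|\big)\le\alpha\,|\{i\in\mathcal C:s(X_i)\ge t\}|.\tag{1}$$
Reject $\{i\in\mathcal C:s(X_i)\ge\hat t\}$, or nothing if there is no such $t$.

If all rows are in $\mathcal H_{00}$, there are about $N^2/L$ candidates and $\gamma N$ calibration points. Each calibration point thus stands for about $\kappa$ null candidates, which explains (1). If any real $t$ satisfies (1), then all candidates with score at least $t$ are rejected.

## 3 FDR control

**Theorem 3.1.** *Assume that (Mon) or (Cov) holds up to $b$ rows. Then, for all $m$, $n$, $\gamma$, all $\alpha\in(0,1)$ and every score rule,*
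$$\mathrm{FDR}(\mathrm{RBH}_\alpha)\le\alpha .$$

The proof is given in Appendix A. The usual exchangeability argument is not available, because the synthetic points may contain signal and because there are three types of nulls. We use a switching argument instead. Exchanging the $V$-values of a candidate and of a row of $\mathcal L$ turns that candidate into a possible synthetic point. Lemma A.1 compares the probabilities before and after this exchange.

**Remark 3.2.** With $b=0$, there is no condition on the number or strength of the alternatives. With $b\ge m_1$, there is no condition on their distribution. The assumptions also need only hold given a latent variable. For instance, under (Mon) one may add an unobserved common shift to each column, which covers positively equicorrelated Gaussian noise.

**Remark 3.3.** Suppose that an NTS of size $n$ is available. Append it to the data and give its rows the $n$ lowest values of an artificial covariate $U$. With $s(u,v)=v$, $\gamma=1$ and $b=0$, Algorithm 1 is the procedure of Mary and Roquain (2022) with a null proportion estimate in the style of Storey et al. (2004). The semi-supervised setting is thus the case where the covariate certifies some nulls.

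## 4 Power results

From now on, we transform each column by its null c.d.f., so that both nulls are uniform on $[0,1]$. This is only a device for the analysis. The letters $c$ and $C$ denote positive universal constants.

### 4.1 A given test statistic

Let $T(u,v)$ be a statistic with a continuous null distribution. Let $\mathrm{BH}^*_\alpha$ be the oracle BH procedure, which uses the exact $p$-values of the $T(X_i)$. We run Algorithm 1 with $s=T$, $\gamma=1$, $n=(1-q)m$ and any $b\le qm$. Call a row *supported* if both its values exceed $1-q/2$.

**Proposition 4.1.** *Assume that the rows of $\mathcal H_0$ are i.i.d. uniform on $[0,1]^2$ and independent of the other rows, which are arbitrary. Let $\eta\in(0,1/2]$ and $1\le k\le m_1$ satisfy*
$$\frac{m_1}{c\,\eta\,m}\le q\le c\,\eta\,\alpha\,\frac{k}{m_1}.$$
*Then the following holds with probability at least $1-C\eta^{-2}\{q/(\alpha k)+1/(qm)\}$. If $\mathrm{BH}^*_{\alpha(1-\eta)}$ makes at least $k$ rejections, of which a fraction at least $1-\eta/2$ are supported, then $\mathrm{RBH}_\alpha$ makes all these supported rejections.*

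The proof is in Appendix B.1. Suppose that $m_1/m\to0$, and that $\alpha$ and $\eta$ are fixed. For $k$ proportional to $m_1$, any $q$ with $m_1/m\ll q\ll1$ makes the probability tend to one. This includes $m_1=1$, where the semi-supervised procedure needs of order $m/\alpha$ null examples. Taking $b=qm$ also gives FDR control for arbitrary alternatives.

### 4.2 Learning the rejection region

We now work under (Mon), with $m_1\ge1$. A set $A$ is an *upper set* if it is stable under increasing either coordinate. Define
$$\nu_0(A)=\sum_{i\in\mathcal H_0}\mathbb P(X_i\in A),\qquad \nu_1(A)=\sum_{i\in\mathcal H_1}\mathbb P(X_i\in A),$$
and the oracle power
$$\mathrm{TDR}^*(\alpha)=\sup\Big\{\frac{\nu_1(A)}{m_1}: A\text{ an upper set},\ \nu_0(A)\le\alpha\{\nu_0(A)+\nu_1(A)\}\Big\}.$$

For replicates, $d\nu_1/d\nu_0$ is nondecreasing in each coordinate. The same is true when all non-null $g_i$ are equal and all non-null $h_i$ are equal. In both cases, the restriction to upper sets costs nothing, and $\mathrm{TDR}^*$ is the power of the optimal local FDR rule (Sun and Cai, 2007; Heller and Yekutieli, 2014).

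Write $Y^{\rm cal}(A)$, $Y^{\rm tr}(A)$ and $K(A)$ for the numbers of calibration points, training points and candidates in $A$. The quantity
$$\hat K(A)=K(A)+Y^{\rm cal}(A)-Y^{\rm tr}(A)$$
can be computed from the inputs allowed in Step 3. For $\eta\in(0,1)$, we use the score $s=\mathbf 1_{\hat A}$, where
$$\hat A\in\arg\max\big\{\hat K(A):A\text{ an upper set},\ \kappa Y^{\rm tr}(A)\le\alpha(1-\eta/2)\hat K(A)\big\}.\tag{2}$$
The empty set is feasible, and ties are broken by a fixed rule. Problem (2) depends only on ranks. It can be solved in polynomial time by dynamic programming over staircase paths, keeping track of the training count.

Let $\lambda=n/m$, $\theta_i=\mathbb P(U_i\le3\lambda)/(3\lambda)$ and $\theta_i'=\mathbb P(V_i\le3\lambda)/(3\lambda)$. Identifiability is measured by
$$\rho=\frac1{m_1}\sum_{i\in\mathcal H_1}(\theta_i+\theta_i')+\frac1m\Big(\sum_{i\in\mathcal H_{10}}\theta_i+\sum_{i\in\mathcal H_{01}}\theta_i'\Big)+\frac{m_{10}m_{01}}{m\,m_1}.$$
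The first two terms are small when signals rarely fall in the extreme lower tail of the null. The third is small when chance coincidences of one-view signals are few compared with the alternatives. It vanishes for replicates.

**Theorem 4.2.** *Assume (Mon), $m_{00}\ge m/2$, $\alpha\le1/4$ and $\lambda\le1/32$. Run Algorithm 1 with $\gamma=1/2$, $b=0$ and the score defined by (2). Then $\mathrm{FDR}(\mathrm{RBH}_\alpha)\le\alpha$ and*
$$\mathrm{TDR}(\mathrm{RBH}_\alpha)\ \ge\ \mathrm{TDR}^*\big(\alpha(1-\eta)\big)-C\Big(\eta+\frac{\rho}{\alpha\eta}+\frac{\log m}{\alpha\lambda^2\eta^3\,m_1}\Big).$$

The proof is in Appendix B.3. Upper sets have infinite VC dimension. The key point is that, under a product measure, they can be bracketed to relative precision $\varepsilon$ by $m^{O(1/\varepsilon)}$ sets. The use of relative precision is what allows a very sparse signal.

**Example 4.3.** Suppose that, after an unknown increasing transformation of each column, the observations are independent Gaussians with unit variance and means in $\{0\}\cup[\mu_0,\infty)$, for a fixed $\mu_0>0$. Every non-null coordinate then has $\theta_i$ or $\theta_i'$ at most $\Phi\{\Phi^{-1}(3\lambda)-\mu_0\}/(3\lambda)$, which tends to $0$ with $\lambda$.

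Fix $\alpha$ and sequences $k_m\gg\log m$ and $\delta_m\to0$. Let $\lambda$, and then $\eta$, tend to $0$ slowly enough. The remainder in Theorem 4.2 then vanishes uniformly over all configurations with $m_{00}\ge m/2$, $m_1\ge k_m$ and $m_{10}m_{01}\le\delta_m m\,m_1$.

## 5 Optimality

### 5.1 General lower bound

Let $\mathcal A_{m,k}$ be the set of distributions satisfying (Mon) with uniform nulls, $m_1=k$, $m_{00}=m-k$, and all alternatives supported in $[1/2,1]^2$. On this set, $\rho=0$ for every $\lambda\le1/32$.

**Theorem 5.1.** *Let $\alpha\le1/4$ and $1\le k\le m/2$. Let $R$ be any procedure with $\mathrm{FDR}(R)\le\alpha$ on $\mathcal A_{m,k}$; it may use the knowledge of the null. Then there is a distribution in $\mathcal A_{m,k}$ for which*
$$\mathrm{TDR}^*(\alpha/2)=1\qquad\text{and}\qquad\mathrm{TDR}(R)\le\alpha+9\Big(\frac{k}{\alpha\log_2m}\Big)^{1/3}.$$

The proof is in Appendix C. It hides each alternative in one of about $\log_2 m$ small rectangles of equal area.

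### 5.2 Phase transition

Theorems 4.2 and 5.1 together give the following.

**Corollary 5.2.** *Fix $\alpha\le1/4$ and let $1\le k=k_m\le m/2$.*

*(i) If $k/\log m\to\infty$, there is a sequence $\eta_m\to0$ such that $\mathrm{RBH}_\alpha$, with $n=\lfloor m/32\rfloor$, satisfies $\mathrm{TDR}\ge\mathrm{TDR}^*(\alpha(1-\eta_m))-o(1)$ uniformly on $\mathcal A_{m,k}$.*

*(ii) If $k/\log m\to0$, every procedure controlling the FDR at level $\alpha$ on $\mathcal A_{m,k}$ falls short of $\mathrm{TDR}^*(\alpha/2)$ by at least $1-\alpha-o(1)$ somewhere on $\mathcal A_{m,k}$.*

Part (i) uses no knowledge of the null, while part (ii) allows full knowledge of it. On this class, knowing the null therefore does not move the boundary.

### 5.3 The need for two views

**Proposition 5.3.** *Let $R$ control the FDR at level $\alpha$ under (Mon), for all null distributions. Let the pairs $(g_i,h_i)$ be drawn i.i.d., each component being equal to $1$ with positive probability. Suppose that $R$ uses only one column, or that $g_i$ and $h_i$ are independent. Then $\mathbb P(R\ne\emptyset)\le\alpha$.*

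*Proof.* In both cases, the data used by $R$ have the same law as under the configuration in which $m_{00}=m$ and the two nulls are the mixture marginals. Under that configuration, the FDR equals $\mathbb P(R\neq\emptyset)$. ∎

Suppose that the two views are non-null independently, with small probabilities. Then $m_1\approx m_{10}m_{01}/m$, so the third term of $\rho$ is close to $1$. The proposition shows that the average TDR is then at most $\alpha$, however strong the signals. This term cannot be removed from Theorem 4.2.

## 6 Conclusion and discussion

### 6.1 Summary

A second view can replace both the null distribution and the null training sample. The FDR guarantee holds in finite samples, with learned scores and composite nulls. When $\rho$ is small, the power of the optimal monotone oracle is attained above an intrinsic boundary of order $\log m$ alternatives.

### 6.2 Limitations and future work

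Independence of the views under the null is essential. An artifact that affects the same row in both views cannot be told apart from a signal. The procedure is also randomized, through the pairing and the split.

Our results are theoretical, and the constants are not optimized. The boundary is sharp in $m$ for fixed $\alpha$, but the two bounds depend differently on $\alpha$. Natural next steps are hypothesis-dependent nulls, stochastic ordering in place of monotone likelihood ratios, and conjunctions of more than two views.

## Appendix A: Proof of Theorem 3.1

Let $\Psi_{il}X$ be the data set obtained by exchanging $V_i$ and $V_l$. Write $i\succ l$ if $U_i>U_l$ and $V_i>V_l$. Let $D_{il}$ be the event that neither $i\succ l$ nor $l\succ i$.

**Lemma A.1.** *Let $i\ne l$ lie outside $B$, and let $\varphi\ge0$ be invariant under exchanging rows $i$ and $l$. Then*
$$\mathbb E\big[\varphi(X)\big(\mathbf 1\{i\in\mathcal H_0,\,i\succ l\}+\mathbf 1\{l\in\mathcal H_0,\,l\succ i\}\big)\big]\le\mathbb E\big[\varphi(\Psi_{il}X)\mathbf 1_{D_{il}}\big].$$

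*Proof.* Assume (Mon). Condition on the other rows and on the unordered pairs $\{U_i,U_l\}=\{u,u'\}$ and $\{V_i,V_l\}=\{v,v'\}$, where $u>u'$ and $v>v'$. Put
$$a=g_i(u)g_l(u'),\quad a'=g_i(u')g_l(u),\quad d=h_i(v)h_l(v'),\quad d'=h_i(v')h_l(v).$$
The events $i\succ l$, $l\succ i$ and $D_{il}$ have conditional probabilities proportional to $ad$, $a'd'$ and $ad'+a'd$. The value of $\varphi(X)$ on the first two events and the value of $\varphi(\Psi_{il}X)$ on the third all coincide. It therefore suffices to prove
$$ad\,\mathbf 1\{i\in\mathcal H_0\}+a'd'\,\mathbf 1\{l\in\mathcal H_0\}\le ad'+a'd.\tag{3}$$
Monotonicity gives the implications
$$g_i=1\Rightarrow a\le a',\qquad h_i=1\Rightarrow d\le d',\qquad g_l=1\Rightarrow a'\le a,\qquad h_l=1\Rightarrow d'\le d.$$
If at most one of the two rows is null, (3) follows at once. If both are null, (3) reads $(a-a')(d-d')\le0$. When they are null in the same view, one factor is zero. When they are null in different views, the two factors have opposite signs.

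Now assume (Cov). Condition on $U$, on the other $V$-values and on $\{V_i,V_l\}$. By symmetry, suppose that $U_i>U_l$. Only $i\succ l$ and $D_{il}$ can occur, with probabilities proportional to $d$ and $d'$. If $i\in\mathcal H_0$, then $d\le d'$. ∎

*Step 1: switching.* For a data set $x$ and a row $z$ of $x$, let $r(x,z)$ be the expectation of $\mathbf 1\{z\text{ is rejected}\}/(1\vee|R|)$ over the randomization of Algorithm 1. It does not depend on the order of the rows. Put $w(X)=1/(L-b)$ if $L>b$, and $w(X)=0$ otherwise. Since $|\mathcal L\setminus B|\ge L-b$,
$$\mathrm{FDR}=\mathbb E\sum_{i\in\mathcal H_0\cap\mathcal C}r(X,X_i)\le\mathbb E\sum_{i\in\mathcal H_0\cap\mathcal C}\ \sum_{l\in\mathcal L\setminus B}w(X)\,r(X,X_i).$$
For each pair $\{i,l\}$ disjoint from $B$, define
$$\varphi_{il}(X)=w(X)\big[r(X,X_i)\mathbf 1\{i\in\mathcal C,l\in\mathcal L\}+r(X,X_l)\mathbf 1\{l\in\mathcal C,i\in\mathcal L\}\big].$$
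This function is invariant under exchanging rows $i$ and $l$. Also, $i\in\mathcal C$ and $l\in\mathcal L$ imply $i\succ l$. The last bound is thus the sum, over these pairs, of the left side of Lemma A.1. Hence $\mathrm{FDR}\le\sum_{\{i,l\}}\mathbb E\,\varphi_{il}(\Psi_{il}X)$.

An exchange does not alter which values are low. Rows $j$ and $l$ belong to $\mathcal C$ and $\mathcal L$ for $\Psi_{jl}X$ exactly when they belong to $\mathcal U$ and $\mathcal V$ for $X$. In that case, the exchange turns $(N,L)$ into $(N-1,L+1)$. Adding the nonnegative terms for the pairs that meet $B$, we obtain
$$\mathrm{FDR}\le\mathbb E[\Sigma(X)],\qquad\Sigma(X)=\frac{\mathbf 1\{L+1>b\}}{L+1-b}\sum_{j\in\mathcal U}\sum_{l\in\mathcal V}r\big(\Psi_{jl}X,(U_j,V_l)\big),$$
with $\Sigma(X)=0$ if $L+1\le b$. We show that $\Sigma(X)\le\alpha$ for every $X$.

*Step 2: coupling the runs.* Fix $X$ with $N\ge1$ and $L+1>b$, and perform Step 2 of the algorithm on $X$. For $y\in Y^{\rm cal}$, let $R^y$ be the output of Steps 3 and 4 after moving $y$ from $Y^{\rm cal}$ to the candidates and replacing $(N,L)$ by $(N-1,L+1)$. All these runs use the same constant $\kappa'=N/\{\gamma(L+1-b)\}$.

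The event that $\sigma(j)=l$ and $(U_j,V_l)\in Y^{\rm cal}$ has probability $\gamma/N$. Given this event, the rest of the pairing and of the split has the law used by Algorithm 1 on $\Psi_{jl}X$. Therefore
$$\Sigma(X)=\mathbb E\Big[\kappa'\sum_{y\in Y^{\rm cal}}\frac{\mathbf 1\{y\in R^y\}}{1\vee|R^y|}\ \Big|\ X\Big].\tag{4}$$

*Step 3: counting.* The inputs of the score rule do not depend on $y$, so all runs use the same score $s$. Let $I(t)$ and $J(t)$ be the numbers of calibration points and of candidates with score at least $t$, before any point is moved. For $t\le s(y)$, condition (1) in the run $R^y$ reads
$$\kappa'I(t)\le\alpha\{J(t)+1\}.$$
Let $t^*$ be the smallest score of a calibration point or candidate that satisfies this inequality. If there is none, the sum in (4) is zero. Otherwise, $y\in R^y$ if and only if $s(y)\ge t^*$, and in that case $|R^y|=J(t^*)+1$. The quantity inside the expectation in (4) then equals $\kappa'I(t^*)/\{J(t^*)+1\}\le\alpha$. ∎

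## Appendix B: Proofs of the power results

In this appendix, $\varepsilon=c_0\eta$ for a small universal constant $c_0$. The constants hidden in $O(\cdot)$ are universal and do not depend on $c_0$. We write $\tau_1$ and $\tau_2$ for the $n$-th smallest values of the two columns.

### B.1 Proof of Proposition 4.1

Take $c=c_0$. The assumptions give $1\le m_1\le\varepsilon qm$, $qm_1\le\varepsilon\alpha k$ and $q\le\varepsilon$.

In each column, the number of values above $1-(1-2\varepsilon)q$ is at most $m_1$ plus a binomial variable with mean at most $(1-2\varepsilon)qm$. By Chebyshev's inequality, outside an event of probability $2/(\varepsilon^2qm)$,
$$1-\tau_1\ge(1-2\varepsilon)q\quad\text{and}\quad1-\tau_2\ge(1-2\varepsilon)q.\tag{5}$$
Under (5), all supported rows are candidates.

Condition on the alternatives, on $\tau_1,\tau_2$, on the four classes of rows and on $\sigma$, and suppose that (5) holds. The synthetic points built from two null rows are i.i.d. uniform on $(\tau_1,1]\times(\tau_2,1]$. There are at most $qm$ of them. The $p$-value of each is stochastically larger than a uniform variable on $[0,a]$, where $a=(1-2\varepsilon)^2q^2$.

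Let $Z(t)$ count those with $p$-value at most $t$. We can couple $Z\le Z'$, where $Z'$ is the counting process of $qm$ independent uniform variables on $[0,a]$. Put $\beta=qm/a$. On $(0,a]$, the process $Z'(t)/t$ is a reverse martingale with mean $\beta$ and variance at most $\beta/t$. For $t>a$, we have $Z'(t)\le\beta t$. With $t_0=\alpha(1-\eta)k/m$, Kolmogorov's inequality shows that
$$Z(t)\le(1+\varepsilon)\beta t\quad\text{for all }t\ge t_0,\tag{6}$$
outside an event of probability $1/(\varepsilon^2\beta t_0)\le2q/(\varepsilon^2\alpha k)$.

At most $m_1$ synthetic points involve an alternative. Since $N\le qm$ and $L-b\ge(1-3q)m$, we have $\kappa\le(1+O(\varepsilon))q$. Suppose that (5) and (6) hold and that the oracle makes $k^*\ge k$ rejections. Put $t=\alpha(1-\eta)k^*/m$. The left side of (1) for the region $\{p\le t\}$ is at most
$$\kappa\{1+m_1+Z(t)\}\le(1+O(\varepsilon))(2qm_1+mt)\le\alpha\{1-\eta+O(\varepsilon)\}k^*\le\alpha(1-\eta/2)k^*.$$
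This region is a superlevel set of $T$. It contains all the supported rejections of the oracle, which are candidates and number at least $(1-\eta/2)k^*$. Hence (1) holds and they are all rejected. ∎

### B.2 A uniform deviation bound

We use the inequality
$$\mathbb P(|Z-\mathbb EZ|\ge t)\le2\exp\{-t^2/(4\mathbb EZ+2t)\}.$$
It holds for sums of independent $[0,1]$-valued variables, by Bernstein's inequality. It also holds for $Z=\sum_ja_{j\sigma(j)}$, where $a_{jl}\in[0,1]$ and $\sigma$ is a uniform permutation (Chatterjee, 2007, Proposition 1.1). In both cases, for $x>0$, with probability at least $1-2e^{-x}$,
$$|Z-\mathbb EZ|\le\varepsilon\,\mathbb EZ+6x/\varepsilon.\tag{7}$$

Define $M(A)=|\{(j,l)\in\mathcal U\times\mathcal V:(U_j,V_l)\in A\}|$.

**Lemma B.1.** *Let $\gamma=1/2$, $m\ge3$ and $N\ge1$. Given $X$, with probability at least $1-4/m$, every upper set $A$ satisfies*
$$\Big|Y^{\rm cal}(A)-\frac{M(A)}{2N}\Big|\vee\Big|Y^{\rm tr}(A)-\frac{M(A)}{2N}\Big|\le O(\varepsilon)\frac{M(A)}N+O\Big(\frac{\log m}{\varepsilon^2}\Big).$$

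*Proof.* Rank the $U$-values of $\mathcal U$ and the $V$-values of $\mathcal V$ in decreasing order. An upper set $A$ becomes a set $D\subseteq\{1,\dots,N\}^2$ that is stable under decreasing either coordinate, with $|D|=M(A)$. Identify $D$ with the union of the squares $(j-1,j]\times(l-1,l]$, $(j,l)\in D$.

Put $r_0=0$ and $r_j=\min\{N,\lfloor(1+\varepsilon)r_{j-1}\rfloor+1\}$. This sequence reaches $N$ after $J=O(\varepsilon^{-1}\log m)$ steps. Call the sets $(r_{j-1},r_j]\times(r_{l-1},r_l]$ *blocks*. Let $D^-$ be the union of the blocks contained in $D$, and $D^+$ the union of those meeting $D$.

For $x\in(r_{j-1},r_j]$, we have $r_j\le\lceil(1+\varepsilon)x\rceil$ and $x/(1+\varepsilon)\le r_{j-1}+1$. It follows that
$$(1+\varepsilon)^{-1}D\subseteq D^-\subseteq D\subseteq D^+\subseteq(1+\varepsilon)D.$$
In particular, $|D^\pm|=(1+O(\varepsilon))|D|$.

The sets $D^\pm$ are staircases made of blocks, and there are at most $\binom{2J}{J}\le4^J$ such staircases. For a fixed staircase $D'$, the number $Z$ of synthetic points in $D'$ is a permutation sum with mean $|D'|/N$. Given $\sigma$, the number of calibration points among them is $\mathrm{Bin}(Z,1/2)$. Apply (7) to both variables with $x=J\log4+\log m$, and take a union bound. This proves the claim for all block staircases. Sandwiching $D$ between $D^-$ and $D^+$ extends it to all upper sets. ∎

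### B.3 Proof of Theorem 4.2

The FDR bound is Theorem 3.1. For the power bound, we may assume that $\eta\le1/2$. Put $\alpha'=\alpha(1-\eta)$, and let $A^*$ be an upper set that is feasible for $\mathrm{TDR}^*(\alpha')$. Define
$$S=\nu_1(A^*),\qquad K^*=\frac S{1-\alpha'},\qquad\Delta=m_1\rho+\frac{\log m}{\varepsilon^2\lambda^2}.$$
If $\Delta>\alpha\varepsilon S$, then $S/m_1\le\Delta/(\alpha\varepsilon m_1)$, which is absorbed by the remainder in the theorem. We therefore assume that
$$\Delta\le\alpha\varepsilon S,\tag{8}$$
and prove that $\mathrm{TDR}\ge(1-O(\eta))S/m_1$. Taking the supremum over $A^*$ then gives the result.

Note that (8) implies $\rho\le\varepsilon$, $\Delta\le m$ and $\log m\le\varepsilon^3\lambda^2m$. In Steps 1–3, we apply (7) with $x=3\log m$ to $O(m)$ sums. We work on the event where all these bounds and Lemma B.1 hold. Its complement has probability $O(1/m)=O(\varepsilon)$.

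*Step 1: the cuts.* The function $F(x)=\sum_i\mathbb P(U_i\le x)$ is convex, with $mx/2\le F(x)\le mx$. Let $x_1$ solve $F(x_1)=n$, so that $\lambda\le x_1\le2\lambda$. Put $x_1^\pm=(1\pm2\varepsilon)x_1$. Convexity gives $F(x_1^+)\ge(1+2\varepsilon)n$ and $F(x_1^-)\le(1-2\varepsilon)n$. Define $x_2$ and $x_2^\pm$ in the same way for $V$. By (7),
$$x_j^-\le\tau_j\le x_j^+\le3\lambda,\qquad j=1,2.$$

Counting the rows of $\mathcal H_{00}$ in $[0,x_1^-]\times[0,x_2^-]$ gives
$$L\ge(1-O(\varepsilon))\,m_{00}x_1x_2\ge\lambda^2m/4.\tag{9}$$
Each row falls in $[0,3\lambda]^2$ with probability at most $9\lambda^2$, so $L\le10\lambda^2m\le n/2$. Consequently $N\ge n/2$ and
$$2\le\kappa\le8/\lambda,\qquad\kappa=(1+O(\varepsilon))\,2N/L.\tag{10}$$

*Step 2: a comparison region.* Let $Q=(3\lambda,1]^2$. By Step 1, all rows in $Q$ are candidates. We have $\nu_0(A^*\cap Q)\le\alpha'K^*$ and
$$\nu_1(A^*\cap Q)\ge S-3\lambda\sum_{i\in\mathcal H_1}(\theta_i+\theta_i')\ge S-\Delta.$$
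Moreover, $\nu_0(Q)\ge(m/2)(29/32)^2>m/6\ge\alpha'K^*$, because $S\le m/2$ and $\alpha'\le1/4$. By continuity, there is $t\in[3\lambda,1]$ such that the upper set $A=(A^*\cap Q)\cup(t,1]^2$ satisfies $\nu_0(A)=\alpha'K^*$.

The set $A$ is deterministic, and $\nu_0(A)+\nu_1(A)\ge K^*-\Delta$. By (7) and (8),
$$K(A)\ge(1-O(\varepsilon))K^*.\tag{11}$$

*Step 3: the contamination is small.* Define the measures
$$\xi_1=\sum_i\mathbf 1\{V_i\le x_2^+\}\,\delta_{U_i},\qquad\xi_2=\sum_i\mathbf 1\{U_i\le x_1^+\}\,\delta_{V_i}.$$
Then $M(A)\le(\xi_1\otimes\xi_2)(A)$. Put $\bar g=\sum_{i\in\mathcal H_{10}}g_i$ and $\bar h=\sum_{i\in\mathcal H_{01}}h_i$. Let $\zeta_1$ and $\zeta_2$ be the measures on $[0,1]$ with densities $m_{00}+\bar g$ and $m_{00}+\bar h$. Each has total mass at most $m$.

Since $\mathbb P(V_i\le x)/x$ is nondecreasing in $x$, the mean measure of $\xi_1$ has density at most
$$x_2^+\sum_i\theta_i'g_i=x_2^+\Big(m_{00}+\bar g+\sum_{i\in\mathcal H_{01}}\theta_i'+\sum_{i\in\mathcal H_1}\theta_i'g_i\Big).$$
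The third term in the parentheses is at most $m\rho\le2\varepsilon m_{00}$. The fourth has integral at most $m_1\rho\le\Delta$.

Apply (7) to $\xi_1([t,1])$ on a grid of $O(m)$ values of $t$, chosen so that consecutive means differ by at most one. Using monotonicity in $t$ and $x_2\ge\lambda$, we obtain, for every interval $I$ with right endpoint $1$,
$$\xi_1(I)\le(1+O(\varepsilon))\,x_2\,\{\zeta_1(I)+O(\Delta)\}.$$
The same bound holds with the indices $1$ and $2$ exchanged. The sections of an upper set are intervals of this form. Integrating in one variable and then in the other gives
$$M(A)\le(1+O(\varepsilon))\,x_1x_2\,\{(\zeta_1\otimes\zeta_2)(A)+O(m\Delta)\}.$$

Now $\zeta_1\otimes\zeta_2$ equals $m_{00}\nu_0$ plus the measure with density $\bar g(u)\bar h(v)$. The latter has total mass $m_{10}m_{01}\le m\Delta$. Dividing by (9) and using (8), we get
$$M(A)/L\le(1+O(\varepsilon))\{\nu_0(A)+O(\Delta)\}\le(1+O(\varepsilon))\,\alpha'K^*.\tag{12}$$

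*Step 4: the learned region is accepted.* By Lemma B.1 and (10), for every upper set $A'$, both $\kappa Y^{\rm cal}(A')$ and $\kappa Y^{\rm tr}(A')$ equal $(1+O(\varepsilon))M(A')/L+O(\Delta)$. In particular,
$$\kappa\,|Y^{\rm cal}(A')-Y^{\rm tr}(A')|\le O(\varepsilon)\,\kappa Y^{\rm tr}(A')+O(\Delta).\tag{13}$$
For the set $A$ of Step 2, (8) and (11)–(13) give
$$\kappa Y^{\rm tr}(A)\le(1+O(\varepsilon))\,\alpha(1-\eta)K^*,\qquad\hat K(A)\ge(1-O(\varepsilon))K^*.$$
For $c_0$ small enough, $A$ is therefore feasible in (2). Hence $\hat K(\hat A)\ge(1-O(\varepsilon))K^*$, and (8) gives $\Delta\le2\alpha\varepsilon\hat K(\hat A)$.

Apply (13) to $\hat A$, together with the constraint in (2) and the bounds $1\le\kappa\le\Delta$. This yields
$$K(\hat A)\ge(1-O(\varepsilon))\hat K(\hat A),\qquad\kappa\{1+Y^{\rm cal}(\hat A)\}\le\alpha\{1-\eta/2+O(\varepsilon)\}\hat K(\hat A).$$
For $c_0$ small enough, (1) holds at $t=1$. Thus $|\mathrm{RBH}_\alpha|\ge K(\hat A)\ge K_0$, for a deterministic $K_0=(1-O(\varepsilon))K^*$.

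*Step 5: true discoveries.* With $R=\mathrm{RBH}_\alpha$, we always have
$$|R\cap\mathcal H_1|=|R|\{1-\mathrm{FDP}(R)\}\ge K_0\big(\mathbf 1\{|R|\ge K_0\}-\mathrm{FDP}(R)\big).$$
Take expectations and use Theorem 3.1:
$$\mathbb E|R\cap\mathcal H_1|\ge(1-O(\varepsilon))\,\frac{1-\alpha-O(\varepsilon)}{1-\alpha'}\,S\ge(1-O(\eta))S.\qquad∎$$

## Appendix C: Proof of Theorem 5.1

Put $a=\alpha/2$ and $J=\lfloor\log_2(m/\alpha)\rfloor\ge\log_2m$. For $1\le j\le J$, consider the rectangle
$$A_j=[1-2^{-j},1]\times[1-2^ja/m,1]\subseteq[1/2,1]^2.$$
The intersection $A_j\cap A_{j'}$ has area $2^{-|j-j'|}a/m$. The union of all the rectangles has area $\omega=(J+1)a/(2m)$.

We put a prior on $\mathcal A_{m,k}$. Split the rows into $k$ groups, each of size at least $m/(2k)$. Independently in each group, choose one alternative uniformly, choose an index $j$ uniformly, and let this alternative be uniform on $A_j$.

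For every resulting configuration, the union of the chosen rectangles is an upper set with $\nu_1=k$ and $\nu_0\le ka$. Hence $\mathrm{TDR}^*(\alpha/2)=1$. From now on, probabilities include the prior.

Let $d(z)$ be the number of rectangles containing $z$. The marginal density of an alternative is proportional to $d$. Given the data, row $i$ of group $G$ is therefore the alternative with probability
$$\pi_i=\frac{d(X_i)}{\sum_{l\in G}d(X_l)}.$$

Condition on $i$ being the alternative of $G$. Then $\mathbb E\,d(X_i)\le\sum_{r\in\mathbb Z}2^{-|r|}=3$. The denominator of $\pi_i$ is at least $1+Z$, where $Z\sim\mathrm{Bin}(|G|-1,\omega)$ counts the null rows of $G$ in the union of the rectangles. The variable $Z$ is independent of $X_i$, and $\mathbb E[1/(1+Z)]\le1/(|G|\omega)$. Thus, under this conditioning,
$$\mathbb E\,\pi_i\le\frac{3}{|G|\omega}\le\frac{24k}{\alpha\log_2m}=:\delta^3.$$

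Let $W$ be the number of alternatives with $\pi_i>\delta$. By Markov's inequality, $\mathbb EW\le k\delta^2$. Let $W'$ be the number of rejected alternatives with $\pi_i\le\delta$. Given the data and the randomization of $R$, the expectation of $W'$ is at most $\delta|R|$.

On the event $\{|R|\ge\delta k\}$,
$$1\le\mathrm{FDP}(R)+\frac{W'}{|R|}+\frac W{\delta k}.$$
Taking expectations gives $\mathbb P(|R|\ge\delta k)\le\alpha+2\delta$. Since $|R\cap\mathcal H_1|/k\le\delta+\mathbf 1\{|R|\ge\delta k\}$, the prior average of $\mathrm{TDR}(R)$ is at most $\alpha+3\delta$. Some configuration satisfies the same bound, and $3\cdot24^{1/3}\le9$. ∎
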